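\documentclass[pra,onecolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Hint}{H_{\rm int}}
\newcommand{\hc}{\mathrm{h.c.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A boson dispenser for clouds of unknown size:\\ Particle separation by an exact blockade in three traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one fixed sequence of tunnel couplings and trap offsets moves exactly $M$ bosons out of a cloud whose particle number $N$ is unknown. In the Bose--Hubbard model of three identical traps with interaction $U$, a five-step pulse cycle averages away the mean-field shift of the cloud and closes the tunnelling ladder after $M$ steps, for every $N$. A single sweep then dispenses $M$ atoms with error $\epsilon$ from all clouds with $5M\le N_0\le N\le N_1$, in a time $O[M^2\ln(2M/\epsilon)/(U\sqrt{N_0})]$. The upper limit $N_1$ affects only the number and strength of the pulses, which grow polynomially. We also prove that the scaling $1/(U\sqrt N)$ is optimal among protocols with bounded condensate depletion, even when $N$ is known.
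\end{abstract}

\maketitle

\section{Introduction}

A source that hands out a chosen number of ultracold atoms and leaves the rest of the cloud intact would be a basic tool for few-body experiments. A central obstacle is that the size $N$ of the cloud changes from run to run. Collisions make it possible to count atoms, but they also shift the tunnelling resonances in proportion to $N$.

Established collisional schemes count atoms by their energy. Quantum tweezers~\cite{Diener,Kolomeisky,Mohring} couple a condensate to a much tighter trap, whose interaction energy must exceed the uncertainty of the chemical potential. Trap reduction~\cite{Dudarev,Pons} tolerates an unknown $N$ but spills the surplus atoms. For three identical traps with on-site interaction $U$, Reshodko, Benseny and Busch~\cite{RBB} showed that spatial adiabatic passage (SAP) can separate a set number of bosons. Their protocol needs either the exact value of $N$ or the joint tunnelling of all the other atoms, and they estimated that at most about ten atoms can be moved. Adiabatic preparation of Dicke states~\cite{Carrasco,Wang} is a related two-mode process. It selects a population difference, so the number transferred again depends on $N$.

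Lingenfelter, Roberts and Clerk~\cite{Lingenfelter} developed a different way of counting for photons. The drive $b^\dagger(b^\dagger b-M)+\hc$ has a vanishing matrix element at $M$ quanta, and it arises from a Kerr term after a displacement $\alpha$, with a strength proportional to $\alpha$. Yuan \emph{et al.}~\cite{Yuan} proved controllability within this blockade, and cancelled the accompanying pair creation by alternating phases $\pm\pi/4$. We borrow both the blockade and the alternation. In these works, however, the drives are tuned to $\alpha$. In a closed atomic system $\alpha$ is of order $\sqrt N$, which is the quantity we do not know.

In this work we show that a third trap allows a blockade that holds for all $N$ at once. We bound the gap of the blockaded system uniformly in $M$ and obtain an explicit dispenser with a proven error bound. Unlike the protocol of Ref.~\cite{RBB}, it needs neither the value of $N$ nor high-order tunnelling, and its duration decreases as the cloud grows. The price is a train of strong pulses.

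Section~\ref{sec:model} sets out the model and the limits of separation by SAP. Section~\ref{sec:sep} states the main result and constructs the protocol. Section~\ref{sec:finite} treats pulses of finite strength and gives a matching lower bound on the time, and Sec.~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{The triple well and separation by SAP}
\label{sec:model}

We use the lowest-band Bose--Hubbard Hamiltonian, with $\hbar=1$,
\begin{equation}
H(t)=\Hint+\sum_{i=1}^3V_i(t)n_i-\sum_{i=1}^2J_{i,i+1}(t)\,(a_i^\dagger a_{i+1}+\hc),
\qquad
\Hint=\frac U2\sum_{i=1}^3a_i^{\dagger2}a_i^2 .
\label{eq:H}
\end{equation}
The interaction $U>0$ is constant. The controls are the offsets $V_i$ and the couplings $J_{12},J_{23}\ge0$, and the task is
\begin{equation}
\ket{N~0~0}\ \rightarrow\ \ket{(N-M)~0~M}.
\label{eq:task}
\end{equation}
By the \emph{error} we mean the norm distance from the target, minimized over a global phase. The letter $C$ denotes absolute constants that may change from line to line.

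The protocol of Ref.~\cite{RBB} achieves Eq.~\eqref{eq:task} with the constant lift $V_2=V_3=(N-M)U$, so a miscount by one atom takes it off resonance. Its three resonant states are separated from their neighbours by energies of order $U$, and it therefore takes a time long compared with $1/U$.

The same paper notes that the lift $MU$ leaves $M$ atoms behind for any $N$. In that case $k=N-M$ atoms must tunnel together. In the model~\eqref{eq:H} the intermediate states $\ket{(N-n)~n~0}$ are detuned by $-Un(k-n)$, so the effective coupling at lowest order in $J=J_{12}$ has magnitude
\begin{equation}
J\left(\frac JU\right)^{k-1}\frac{k}{(k-1)!}\binom NM^{1/2}.
\label{eq:slow}
\end{equation}
At fixed $M$ and $J/U$ this falls faster than exponentially with $N$.

\section{Particle separation}
\label{sec:sep}

Our main result is the following.

\begin{theorem}
\label{th:main}
Let $1\le M\le N_0\le N_1$ and $0<\epsilon<1$. There is one piecewise constant choice of the controls in Eq.~\eqref{eq:H} that achieves Eq.~\eqref{eq:task} with error at most $\epsilon$ for every $N$ with $N_0\le N\le N_1$. Its duration is at most
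\begin{equation}
\frac{C_M\ln(2M/\epsilon)}{U\sqrt{N_0}},
\label{eq:time}
\end{equation}
where $C_M$ depends only on $M$. If $N_0\ge5M$, one can take $C_M=CM^2$. The number of pulses and their heights in units of $U$ are bounded by a polynomial in $C_M$, $N_1$ and $1/\epsilon$.
\end{theorem}

Since $N$ is conserved, the cloud may be any superposition or mixture of particle numbers in this range. The right trap then ends with exactly $M$ atoms with probability at least $1-\epsilon^2$.

\subsection{Pulse cycle}

Write $a=a_1$ for the cloud, $b=a_2$ and $c=a_3$. We collect the $M$ atoms in the middle trap and move them to the right at the end, with one $J_{23}$ pulse of area $\pi/2$. The interaction is reshaped by coherent averaging~\cite{Haeberlen}, a method that has also been applied to coupled bosonic modes~\cite{Goldman}. In this section pulses are instantaneous.

Let $\theta=\arccos(1/\sqrt3)$. For $\sigma=\pm1$ and $\chi\in\{0,\pi/2\}$ define
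\begin{equation}
W_{\sigma\chi}=e^{i\frac\pi4(b^\dagger c+c^\dagger b)}\,e^{i\theta(a^\dagger b+b^\dagger a)}\,e^{i(\sigma\frac\pi4-\frac\pi2)n_b}\,e^{i\chi n_c}.
\end{equation}
Each factor, and each inverse, is a pulse of area less than $2\pi$ in one control, because the generators have integer spectra. A cycle of length $\tau$ and detuning $\Delta$ has five steps:
\begin{itemize}
\item For a time $\tau/4$, set $J_{12}=MU/2$ and $V_2=4\Delta$, with the other controls off.
\item For each of the four pairs $(\sigma,\chi)$, apply $W_{\sigma\chi}$, wait $3\tau/16$ with all controls off, and apply $W_{\sigma\chi}^\dagger$.
\end{itemize}

To find the average Hamiltonian, put
\begin{equation}
b_\sigma=e^{i\sigma\pi/4}b,\qquad c_\chi=e^{i\chi}c,\qquad
u=\frac{a+\sqrt2\,b_\sigma}{\sqrt3},\qquad v=\frac{\sqrt2\,a-b_\sigma}{\sqrt3}.
\end{equation}
Then $W^\dagger aW=u$, $W^\dagger bW=i(v+c_\chi)/\sqrt2$ and $W^\dagger cW=(c_\chi-v)/\sqrt2$, so that
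\begin{equation}
W^\dagger\Hint W=\frac U2\Big[u^{\dagger2}u^2+\tfrac12(v^2+c_\chi^2)^\dagger(v^2+c_\chi^2)+2v^\dagger v\,n_c\Big].
\label{eq:rot}
\end{equation}
Since $c_\chi^2=\pm c^2$, the average over $\chi$ conserves $n_c$. On states with $n_c=0$ the bracket averages to
\begin{equation}
u^{\dagger2}u^2+\tfrac12v^{\dagger2}v^2
=\tfrac13a^{\dagger2}a^2+\tfrac43n_an_b+\tfrac12b^{\dagger2}b^2
+\Big(\tfrac{\sqrt2}3\,b_\sigma^\dagger n_ba+\tfrac13\,b_\sigma^{\dagger2}a^2+\hc\Big),
\label{eq:expand}
\end{equation}
as follows from $3u^2=a^2+2\sqrt2\,ab_\sigma+2b_\sigma^2$ and $3v^2=2a^2-2\sqrt2\,ab_\sigma+b_\sigma^2$. The term $b^\dagger n_aa$, which would make the blockade depend on $N$, has cancelled. The average over $\sigma$ removes the pair term and turns the remaining hopping into $\frac13(b^\dagger n_ba+\hc)$.

We now add the first step with weight $1/4$ to these four, which have total weight $3/4$. The diagonal interaction terms sum to
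\begin{equation}
\frac U4a^{\dagger2}a^2+\frac U2n_an_b+\frac{5U}{16}b^{\dagger2}b^2=\frac U4N(N-1)+\frac U{16}n_b(n_b-1).
\end{equation}
There is no term proportional to $Nn_b$, so the mean-field shift has cancelled too. Dropping the constant, the average Hamiltonian on $n_c=0$ is exactly
\begin{equation}
h(\Delta)=\Delta\,n_b+\frac U{16}n_b(n_b-1)-\frac U8\big[b^\dagger(M-n_b)a+\hc\big].
\label{eq:h}
\end{equation}
It couples $\ket n\equiv\ket{(N-n)~n~0}$ to $\ket{n+1}$ with matrix element $-w_n$, where
\begin{equation}
w_n=\frac U8(M-n)\sqrt{(n+1)(N-n)} .
\end{equation}
Because $w_M=0$, the ladder $\ket0,\dots,\ket M$ is invariant for every $N\ge M$. From now on $h$ denotes the restriction to this ladder. Its coupling scale is
\begin{equation}
g=U\sqrt N/8,
\end{equation}
and $g_0$, $g_1$ are the values of $g$ at $N_0$, $N_1$.

The third trap is necessary for this mechanism. For two identical traps $\Hint=US_z^2+\text{const}$ in the Schwinger spin representation, and any average Hamiltonian is quadratic in $\mathbf S$ with coefficients independent of $N$. Its one-step elements are $\sqrt{(n+1)(N-n)}\,[\mu(2n+1-N)+\mu']$, and its two-step elements are those of $\mu''S_+^2$. Closing the ladder at $M$ for two different $N>M$ forces $\mu=\mu'=\mu''=0$, which leaves no tunnelling.

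\subsection{Single-particle case}

The couplings $w_n$ still depend on $N$. Adiabatic passage is insensitive to this, as is known for Rydberg-blockaded ensembles~\cite{Beterov}. We use the sweep
\begin{equation}
\Delta(t)=-\Lambda\tan\frac{\pi t}T,\qquad\Lambda=2Mg_0,\qquad|t|<\frac T2 .
\label{eq:sweep}
\end{equation}

For $M=1$ the ladder is a two-level system with coupling $g$. The substitution $\tan(\pi t/T)=\sinh x$ turns it into the Allen--Eberly--Hioe model, with coupling $A\,\mathrm{sech}\,x$ and half-splitting $B\tanh x$. In that model the transfer fails with probability $\cos^2(\pi\sqrt{A^2-B^2})/\cosh^2(\pi B)$~\cite{Vitanov}. Here $A=gT/\pi$ and $B=g_0T/\pi$, so the fidelity $F$ of the full sweep under $h$ obeys
\begin{equation}
1-F=\frac{\cos^2\big(UT\sqrt{N-N_0}/8\big)}{\cosh^2\big(UT\sqrt{N_0}/8\big)} .
\end{equation}
For example, $T=43/(U\sqrt{N_0})$ gives $1-F<10^{-4}$ for every $N\ge N_0$.

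\subsection{$M$-particle case}

For general $M$ the ground state of $h$ passes from $\ket0$ at $\Delta=+\infty$ to $\ket M$ at $\Delta=-\infty$. No narrow avoided crossing occurs on the way.

\begin{lemma}
\label{lem:gap}
For all real $\Delta$ and all $N\ge M$, the gap above the ground state of $h(\Delta)$ satisfies
\begin{equation}
\gamma(\Delta)\ge\max\{\kappa g,\ |\Delta|-4Mg\},
\end{equation}
where $\kappa\in(0,1]$ depends only on $M$. For $N\ge5M$ one can take $\kappa=1/44$.
\end{lemma}

The proof is in Appendix~\ref{app:gap}. We now cut the sweep~\eqref{eq:sweep} off so that it runs from $\Delta_*$ to $-\Delta_*$. Appendix~\ref{app:ad} proves the following estimate, in which $\kappa$ is valid for all $N\ge N_0$.

\begin{lemma}
\label{lem:ad}
For a sufficiently large absolute constant $C$, let
\begin{equation}
T=\frac{CM^2}{\kappa^2g_0}\ln\frac{2M}{\kappa\epsilon},\qquad\Delta_*=\frac{CM^2g_1}\epsilon .
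\label{eq:T}
\end{equation}
Then $h(\Delta(t))$ takes $\ket0$ to $\ket M$ with error at most $\epsilon/3$ for every $N_0\le N\le N_1$.
\end{lemma}

\section{Pulses of finite strength}
\label{sec:finite}

\subsection{Particle separation}

To finish the proof of Theorem~\ref{th:main}, we compare the true dynamics with that of $h$. Divide the sweep into $L$ intervals of length $\tau\le T/L$. In each we run one cycle, with $\Delta$ equal to the mean of $\Delta(t)$ over the interval.

Let $\nu=N-n_a$ count the atoms outside the cloud. Suppose that $O$ is either $a^{\dagger2}a^2-N(N-1)$ or a normally ordered two-body monomial with at most two factors from $\{a,a^\dagger\}$. Its matrix elements between Fock states give
\begin{equation}
\|O\psi\|\le CN\,\|(\nu+1)\psi\| .
\label{eq:mono}
\end{equation}

With instantaneous pulses, a cycle is generated by a piecewise constant Hamiltonian $\tilde H(s)$ that takes five values. Subtract from each value its $a^{\dagger2}a^2$ coefficient times $N(N-1)$, which changes only a global phase. By Eqs.~\eqref{eq:rot} and~\eqref{eq:expand}, none of the five contains a monomial with exactly three cloud operators. Hence, on states with $\nu\le M+2$, each has norm at most
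\begin{equation}
E_*=CM(UN_1+\Delta_*).
\end{equation}
Each also changes $\nu$ by at most two. The propagator of the cycle obeys
\begin{equation}
\mathcal U(\tau,0)=1-i\int_0^\tau\!ds\,\tilde H(s)-\int_0^\tau\!ds\int_s^\tau\!ds'\,\mathcal U(\tau,s')\tilde H(s')\tilde H(s).
\end{equation}
On the ladder, the last term has norm at most $\tau^2E_*^2/2$. The propagator of $h(\Delta(t))$ has the same first-order term and the same bound on its remainder, and it keeps the state in the ladder. Summing over cycles, the two evolutions differ by at most $T^2E_*^2/L$. This is at most $\epsilon/3$ for
\begin{equation}
L=\lceil3T^2E_*^2/\epsilon\rceil .
\end{equation}

Finally, give every pulse the finite height $J_*$. There are at most $32L+1$ pulses, including the final transfer to the right trap, and each lasts at most $2\pi/J_*$. Since $\|\Hint\|\le UN_1^2/2$, the interaction during one pulse adds an error of at most $\pi UN_1^2/J_*$. These errors sum to at most $\epsilon/3$ for
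\begin{equation}
J_*=CLUN_1^2/\epsilon .
\end{equation}
The pulses then take a total time of at most $\epsilon/(UN_1^2)\le T$. The whole protocol lasts at most $2T$ and has error at most $\epsilon$. With Eq.~\eqref{eq:T}, this proves Theorem~\ref{th:main}.\hfill$\square$

\subsection{Scaling with the size of the cloud}

For fixed $M$ and $\epsilon$, our sufficient conditions are $L=O(N_1^2/N_0)$ and $J_*/U=O(N_1^4/N_0)$. The protocol is thus suited to weak interactions, where separation by SAP is slow. If $J_*$ is limited and $U$ is tuned down to meet this ratio, the duration is $O[N_1^4/(N_0^{3/2}J_*)]$. This is still polynomial, in contrast to the time implied by Eq.~\eqref{eq:slow}.

At fixed $U$, the dependence of Eq.~\eqref{eq:time} on the cloud size cannot be improved without depleting the condensate. We say that an evolution $\psi(t)$ has \emph{depletion at most $K$} if at every time there is a single-particle mode such that $\|(\nu+1)\psi(t)\|\le K$, where $\nu$ counts the atoms outside that mode.

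\begin{theorem}
\label{th:lower}
There is an absolute constant $c_0>0$ with the following property. Let $M\ge1$ and $N\ge5M$. Suppose that piecewise continuous controls of any strength, which may depend on $N$, achieve Eq.~\eqref{eq:task} with error at most $c_0/\sqrt M$ and depletion at most $K$. Then their duration is at least
\begin{equation}
\frac{c_0}{K^{9/2}\,U\sqrt N}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Our protocol belongs to this class once $L$ and $J_*$ are increased by polynomial factors. Indeed, the estimates above then keep the state within $1/(N_1+1)$ of a one-body rotation of a ladder state at all times, so $K=M+2$ suffices. For fixed $M$, fixed small $\epsilon$ and fixed $K\ge M+2$, the shortest dispensing time is therefore $\Theta[1/(U\sqrt{N_0})]$, whether the cloud is known to contain $N_0$ atoms or may contain any number from $N_0$ to $N_1$.

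\section{Conclusions}
\label{sec:concl}

Three identical traps can dispense any chosen number of bosons from a cloud of unknown size. A pulse cycle converts the on-site interaction into a blockade that does not depend on $N$, and one sweep carries the system across the blockaded ladder. For clouds of at least $5M$ atoms the time is polynomial in $M$ and logarithmic in the error. Its dependence on the cloud size is optimal at bounded depletion.

The results hold for the lowest-band model~\eqref{eq:H}, with a known interaction and exact pulse areas. Higher bands, losses and pulse errors are not included, and we have not optimized the constants or the pulse heights. Theorem~\ref{th:lower} does not exclude faster protocols that pass through strongly depleted states.

\appendix

\section{Gap of the ladder}
\label{app:gap}

Let $e_n=\Delta n+Un(n-1)/16$ be the diagonal of $h$, let $E_0<E_1$ be its lowest eigenvalues, and set $w_{-1}=0$ and $k=M-n$.

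\emph{Large detuning.} For $\Delta\ge4Mg$ we have $E_0\le e_0=0$. Delete the row and column $n=0$. Interlacing and Gershgorin's theorem give $E_1\ge\min_{n\ge1}(e_n-w_n-w_{n-1})$, and $w_n+w_{n-1}\le3Mgn$. For $\Delta\le-4Mg$, delete $n=M$ instead and use $E_0\le e_M$, $e_n-e_M\ge k(|\Delta|-Mg)$ and $w_n+w_{n-1}\le3Mgk$. In both cases $\gamma\ge|\Delta|-4Mg$.

Since $h$ is an irreducible tridiagonal matrix, $\gamma$ is positive and continuous. It follows that $\inf_\Delta\gamma/g>0$ for each of the finitely many $N<5M$. It remains to show $\gamma\ge g/44$ for $N\ge5M$. We prove log-concavity of the ground state by a continuity argument, in the spirit of Ref.~\cite{SWYY}, and then take differences of the eigenvalue equation, as is done for birth--death chains~\cite{Chen}.

\emph{Concavity of the couplings.} For $-1<x\le M$ put $y=x+1$ and $s(x)=\sqrt{y(N+1-y)}$. Since $N+1-y\ge2y$,
\begin{equation}
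\frac1{4y}\le\frac{s'}s\le\frac1{2y},\qquad
\frac{s''}s=-\frac14\Big(\frac1y+\frac1{N+1-y}\Big)^2\le-\frac1{4y^2}.
\end{equation}
Let $|\delta|\le\delta_0=1/(10M)$, so that $|\delta|\le1/(5y)$. Then $e^{\delta x}s$ is increasing, and it is strictly concave because $-\frac14+\frac15+\frac1{25}<0$. Hence $(M-x)e^{\delta x}s$ is strictly concave on $[-1,M]$. This gives
\begin{equation}
\rho^{\pm1}w_{m+1}+\rho^{\mp1}w_{m-1}<2w_m
\qquad(0\le m\le M-1,\quad e^{-\delta_0}\le\rho\le1).
\label{eq:conc}
\end{equation}

\emph{Log-concavity of the ground state.} The ground state has positive components $\psi_n$. With $r_n=\psi_{n+1}/\psi_n$, its eigenvalue equation is
\begin{equation}
w_nr_n+w_{n-1}/r_{n-1}=e_n-E_0,
\label{eq:ric}
\end{equation}
where terms containing $w_{-1}$ or $w_M$ are absent. For $M\ge2$ let $\rho=\max_{1\le m\le M-1}r_m/r_{m-1}$, attained at $m=n$. The right side of Eq.~\eqref{eq:ric} is convex, so its second difference at $n$ gives
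\begin{equation}
0\le r_n\big(\rho w_{n+1}+\rho^{-1}w_{n-1}-2w_n\big)+r_{n-1}^{-1}\big(\rho^{-1}w_n+\rho w_{n-2}-2w_{n-1}\big).
\end{equation}
By Eq.~\eqref{eq:conc}, $\rho$ never lies in $[e^{-\delta_0},1]$. As $\Delta\to+\infty$ we have $\Delta r_n\to w_n/(n+1)$, which decreases strictly with $n$, so $\rho<1$ for large $\Delta$. By continuity, $\rho<e^{-\delta_0}$ for all $\Delta$.

\emph{The gap.} Write the first excited state as $f_n\psi_n$ with $f_n$ real, and put $j_n=w_n(f_{n+1}-f_n)$. Equation~\eqref{eq:ric} gives $\gamma f_n=-r_nj_n+j_{n-1}/r_{n-1}$. Subtract consecutive equations and set $\eta_n=\sqrt{\psi_n\psi_{n+1}}\,j_n$, with $\eta_{-1}=\eta_M=0$. For $0\le n\le M-1$,
\begin{equation}
\gamma\,\frac{\eta_n}{w_n}=\Big(r_n+\frac1{r_n}\Big)\eta_n-\sqrt{\frac{r_{n+1}}{r_n}}\,\eta_{n+1}-\sqrt{\frac{r_n}{r_{n-1}}}\,\eta_{n-1}.
\end{equation}
Multiply by $\eta_n$, sum, and use $r_n+1/r_n\ge2$. With $q=e^{-\delta_0/2}$,
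\begin{equation}
\gamma\sum_{n=0}^{M-1}\frac{\eta_n^2}{w_n}
\ge q\sum_{n=-1}^{M-1}\big(|\eta_{n+1}|-|\eta_n|\big)^2+2(1-q)\sum_{n=0}^{M-1}\eta_n^2
\ge\frac1{11}\sum_{n=0}^{M-1}\Big(\frac1{k^2}+\frac1M\Big)\eta_n^2 .
\end{equation}
The last step uses $2(1-q)\ge1/(11M)$ and Hardy's inequality, $\sum_{k\ge1}(x_k-x_{k-1})^2\ge\sum_{k\ge1}x_k^2/(4k^2)$ for $x_0=0$. Since $\eta\ne0$ and $w_n\ge\frac12gk\sqrt{n+1}$,
\begin{equation}
\gamma\ge\frac g{22}\min_{0\le n<M}\sqrt{n+1}\,\Big(\frac1k+\frac kM\Big).
\end{equation}
If $k\ge M/2$, the expression being minimized is at least $1/2$. Otherwise $n+1>M/2$, and it is at least $\sqrt2$ because $1/k+k/M\ge2/\sqrt M$. Thus $\gamma\ge g/44$.\hfill$\square$

\section{Adiabatic error}
\label{app:ad}

We use the superadiabatic iteration of Refs.~\cite{Nenciu,Joye}, with estimates that are uniform in $N$. Primes denote derivatives with respect to $\Delta$. The sweep satisfies $d\Delta/dt=-\lambda(\Delta)$, where $\lambda(\Delta)=\pi(\Lambda^2+\Delta^2)/(\Lambda T)$.

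Set $Q_{-1}=0$. Recursively, let $P_j$ be the ground-state projector of $h-Q_{j-1}$, and let $Q_j=-i\lambda[P_j',P_j]$. Since $Q_j=i[\dot P_j,P_j]$, the Hamiltonian $h-Q_{j-1}+Q_j$ transports $P_j$ exactly. For any $m$, the propagator $\mathcal V$ of $h$ over the sweep therefore obeys
\begin{equation}
\|\mathcal VP_m(\Delta_*)\mathcal V^\dagger-P_m(-\Delta_*)\|\le2\int_{-\Delta_*}^{\Delta_*}\|Q_m-Q_{m-1}\|\,\frac{d\Delta}\lambda .
\label{eq:kato}
\end{equation}

\emph{Convergence of the iteration.} Fix a real $\Delta$, write $\lambda=\lambda(\Delta)$, and put
\begin{equation}
\Gamma=\frac{\kappa\sqrt{\Lambda^2+\Delta^2}}{7M},\qquad R=\frac\Gamma{8M},\qquad\ell=\frac R{m+2}.
\end{equation}
Lemma~\ref{lem:gap} gives $\Lambda+|\Delta|\le\gamma+6Mg\le7M\gamma/\kappa$, so $\Gamma\le\gamma$. On the complex disc $|z-\Delta|\le R$ we have $\|h(z)-h(\Delta)\|\le\Gamma/8$ and $|\lambda(z)|\le2\lambda$.

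If $\|A\|\le\Gamma/4$, the resolvent of $h(\Delta)+A$ has norm at most $4/\Gamma$ on the circle of radius $\Gamma/2$ about $E_0(\Delta)$. The Riesz projector for this circle thus has norm at most $2$, and the projectors for two such perturbations $A_1,A_2$ differ by at most $8\|A_1-A_2\|/\Gamma$. These projectors continue $P_j$ analytically as long as $\|Q_{j-1}\|\le\Gamma/8$.

Let $d_j$ be the supremum of $\|Q_j-Q_{j-1}\|$ on the disc of radius $R-(j+1)\ell$. For $j\ge1$,
\begin{equation}
Q_j-Q_{j-1}=-i\lambda(z)\big([(P_j-P_{j-1})',P_j]+[P_{j-1}',P_j-P_{j-1}]\big).
\end{equation}
Cauchy's estimate gives
\begin{equation}
d_0\le\frac{16\lambda}\ell,\qquad d_j\le\frac{128\lambda}{\Gamma\ell}\,d_{j-1}.
\end{equation}
Suppose that
\begin{equation}
\frac\lambda{\Gamma\ell}=\frac{196\pi(m+2)M^2}{\kappa^2g_0T}\le\frac1{256}.
\label{eq:cond}
\end{equation}
Then $d_0\le\Gamma/16$. By induction, $d_j\le2^{-j}d_0$ and $\|Q_j\|\le2d_0\le\Gamma/8$ for $j\le m$, so every step is well defined.

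\emph{The integral.} Let $p(\Delta)$ be the supremum of $\|P_0'\|$ on the disc of radius $R$, so that $d_0\le8\lambda p$. Up to a factor of modulus $1/2\pi$, $P_0'(z)$ is the contour integral of $\mathcal Rn_b\mathcal R$, where $\mathcal R$ is the resolvent of $h(z)$. Using the circle of radius $\gamma/2$ gives $p\le8M/\gamma\le8M/(\kappa g)$.

For $|\Delta|\ge8Mg$ insert $n_b=[h(z)-h(0)]/z$. The term with $h(z)$ integrates to zero. Since $\|h(0)\|\le3M^2g$, and both $\gamma$ and $|z|$ are at least $|\Delta|/2$, we get $p\le96M^2g/\Delta^2$. Hence $\int p\,d\Delta\le CM^2/\kappa$ for every $N$, and the right side of Eq.~\eqref{eq:kato} is at most $C2^{-m}M^2/\kappa$.

\emph{The end points.} At $\pm\Delta_*$ we have $\|P_m-P_0\|\le16d_0/\Gamma\le Rp\le CM^2g/\Delta_*$. Integrating $p$ shows that $P_0(\Delta_*)$ and $P_0(-\Delta_*)$ lie within $96M^2g/\Delta_*$ of the projectors on $\ket0$ and $\ket M$. The total error is therefore at most
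\begin{equation}
C\,2^{-m}M^2/\kappa+CM^2g_1/\Delta_* .
\end{equation}
Take $m=\lceil\log_2(CM^2/\kappa\epsilon)\rceil$. The choice~\eqref{eq:T} then satisfies Eq.~\eqref{eq:cond} and makes the error at most $\epsilon/3$.\hfill$\square$

\section{Lower bound on the time}
\label{app:lower}

We construct a quantity that the controls cannot change and that the interaction changes only at a rate of order $U\sqrt N$. We may assume $K\le N+1$.

Let $X_1,\dots,X_9$ be the one-body operators belonging to a Hilbert--Schmidt orthonormal basis of the Hermitian $3\times3$ matrices. Define
\begin{equation}
\xi_\alpha=\frac{(X_\alpha-\langle X_\alpha\rangle)\psi}{\sqrt N},\qquad G_{\alpha\beta}=\mathrm{Re}\,\langle\xi_\alpha|\xi_\beta\rangle,
\end{equation}
and let $D$ be the sum of the principal $4\times4$ minors of $G$. It depends only on the eigenvalues of $G$, so it is independent of the basis and invariant under one-body unitaries. We can therefore compute $\dot D$ with $\Hint$ alone. In that case $\dot G_{\alpha\beta}=\mathrm{Re}\langle\zeta_\alpha|\xi_\beta\rangle+\mathrm{Re}\langle\xi_\alpha|\zeta_\beta\rangle$, where $\zeta_\alpha$ is defined like $\xi_\alpha$ with $i[\Hint,X_\alpha]$ in place of $X_\alpha$.

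\emph{Rate of change.} At a given time, let $a$ be the mode in the definition of the depletion, and complete it with orthogonal modes $b_1,b_2$. Put $B_j=a^\dagger b_j$. Take $X_1,\dots,X_4$ to be $(B_j+B_j^\dagger)/\sqrt2$ and $i(B_j-B_j^\dagger)/\sqrt2$, and form the other five from $a^\dagger a$ and $b_j^\dagger b_k$. Then
\begin{equation}
\|\xi_\alpha\|\le C\sqrt K\quad\text{for all }\alpha,\qquad\|\xi_\alpha\|\le CK/\sqrt N\quad\text{for }\alpha>4 .
\end{equation}

Each $i[\Hint,X_\alpha]$ is a normally ordered two-body operator with coefficients $O(U)$. Its monomials with exactly three cloud operators are $b_j^\dagger a^\dagger a^2=NB_j^\dagger-B_j^\dagger(\nu+1)$ and their adjoints. The term $B_j^\dagger(\nu+1)$, its adjoint, and all other monomials obey Eq.~\eqref{eq:mono}, after a constant is subtracted from $a^{\dagger2}a^2$. Thus
\begin{equation}
\zeta_\alpha=\sum_{\beta\le4}\mathcal L_{\alpha\beta}\,\xi_\beta+O(U\sqrt N\,K),
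\label{eq:zeta}
\end{equation}
with real $\mathcal L_{\alpha\beta}=O(UN)$. In particular $\|\zeta_\alpha\|\le CUN\sqrt K$.

In $i[\Hint,B_j]$, the monomial $a^{\dagger2}ab_j$ comes only from the terms $a^{\dagger2}a^2$ and $n_ab_j^\dagger b_j$ of $\Hint$. These have real coefficients, so its coefficient is purely imaginary. The trace $\sum_{\alpha\le4}\mathcal L_{\alpha\alpha}$ is $2N$ times the real part of the sum of these coefficients over $j$, and it therefore vanishes.

Regard the Hilbert space as real. Each minor is the squared norm of a wedge product of four vectors $\xi_\alpha$. Its derivative is twice the inner product of that wedge with the sum of the four wedges in which one $\xi_\alpha$ is replaced by $\zeta_\alpha$. The norm of a wedge is at most the product of the norms of its factors. If some index exceeds $4$, the derivative is thus bounded by $C(K^{5/2}/\sqrt N)(UNK^2)$. For the indices $1,2,3,4$, the $\mathcal L$ terms in Eq.~\eqref{eq:zeta} contribute a multiple of the vanishing trace, and the remainders contribute at most $CK^{7/2}\,U\sqrt N\,K$. Altogether
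\begin{equation}
|\dot D|\le CK^{9/2}\,U\sqrt N .
\label{eq:rate}
\end{equation}

\emph{Initial and final values.} Now let $a,b_1,b_2$ be the three trap modes. For $\ket{N~0~0}$ the only nonzero entries of $G$ are $G_{\alpha\alpha}=1/2$ with $\alpha\le4$, so $D=1/16$.

For the target $\Phi$, the four vectors $X_\alpha\Phi/\sqrt N$ with $\alpha\le4$ are mutually orthogonal in the real inner product. Since $N\ge5M$, two have squared norm at least $2/5$ and the other two at least $6/5$. Their Gram determinant exceeds $1/5$.

Let the final state satisfy $\|\psi-\Phi\|\le\epsilon$, and let $\Pi$ project on the vectors with $\nu\le M+1$ that are orthogonal to $\psi$. Then $\Pi\psi=0$ and $\|\Pi X_\alpha\|\le C\sqrt{NM}$ for $\alpha\le4$. Moreover $X_\alpha\Phi$ has $\nu\le M+1$ and is orthogonal to $\Phi$, so its overlap with $\psi$ is at most $\epsilon\|X_\alpha\Phi\|$. It follows that
\begin{equation}
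\Pi\xi_\alpha=X_\alpha\Phi/\sqrt N+O(\epsilon\sqrt M),\qquad\alpha\le4 .
\end{equation}
For $\epsilon\le c_0/\sqrt M$ with $c_0$ small enough, these four vectors have Gram determinant at least $1/8$. A projection cannot increase a Gram determinant, and the other minors are nonnegative, so $D\ge1/8$ at the end. Hence $D$ rises by at least $1/16$, and Eq.~\eqref{eq:rate} proves Theorem~\ref{th:lower}.\hfill$\square$

\end{document}
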